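\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\WT}{\widetilde{\mathbb W}}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\bi}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\title{Optimal convergence rates for signature expansions\\ of Brownian functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

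\begin{document}
\maketitle

\begin{abstract}
Every square-integrable functional of Brownian motion is a limit of linear functionals of the
time-extended signature. We characterise the speed of this convergence in the truncation level $M$.
It is governed, through a two-sided estimate with absolute constants, by the response of the
functional to two perturbations of the path: adding a small noise, and inserting a short independent
segment. A single signature series attains the best $L^2$ error at all levels. We deduce the optimal
rate $M^{-1/2}$ for Lipschitz path functionals, with no logarithmic loss and a constant independent of
the dimension, and the optimal rate $M^{-1/4}$ for barrier and digital payoffs. For non-degenerate
nonlinear Volterra equations with Hurst index $H<1/2$ and regular coefficients, the error is exactly of
order $M^{-2H}$. For smooth diffusions it decays faster than any power, on every horizon. Finally,
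interpolating the path along $N\gtrsim M^4$ steps causes a relative error $O(M^3N^{-1/2})$, however
large the coefficients of the expansion are.

\medskip\noindent\textbf{keywords.} signatures, universal approximation, direct and inverse theorems,
Wiener chaos, stochastic Volterra equations, rough volatility.
\end{abstract}

\section{Introduction}

Signature methods replace a function of a path by a linear combination of finitely many iterated
integrals. For Brownian motion extended by time, they rest on two kinds of results. Universal
approximation theorems~\cite{BBHRN,CP25,CFLLOT} cover all square-integrable functionals and give no
rate. Explicit series representations~\cite{AGH} come with rates and cover few functionals.

The second approach was made quantitative by Abi Jaber, Bastide, P\'echeul and Rey~\cite{ABPR}. For
series with coefficients in a class $\mathcal L^1$ defined by a growth condition, they prove that
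truncation at level $M$ costs $O(B^M(M!)^{-\eps})$ and that discretisation along $N$ steps costs
$O(N^{-1/2})$. A factorial rate is a strong restriction. As we shall see, it excludes rough volatility
processes, digital payoffs and some Lipschitz functions of $W_1$. This paper supplies rates for general
functionals, together with converse statements.

\subsection{Problem formulation}

Let $W$ be a $d$-dimensional Brownian motion with natural filtration $(\F_t)$, and let $\W_t$ be the
Stratonovich signature of $(s,W_s)_{s\le t}$. By scaling we take the horizon equal to $1$. For
$F\in L^2(\F_1)$, the smallest error that any method linear in the level-$M$ signature can achieve is
\[
E_M(F):=\operatorname{dist}_{L^2}(F,\V_M),\qquad \V_M:=\operatorname{span}\{\W_1^v:|v|\le M\}.
\]
Signature volatility models and signature controls use coefficients that do not depend on time. For a
square-integrable progressive process $X$, we therefore also consider
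\[
\overline E_M(X)^2:=\inf_{\ell=\ell^{\le M}}\int_0^1\E\,|X_t-\langle\ell,\W_t\rangle|^2\,dt .
\]
We ask the following.
\begin{enumerate}
\item Which functionals have a signature expansion, and which property of $F$ determines the decay of
$E_M(F)$?
\item What is the rate for path-dependent payoffs and for solutions of nonlinear equations, with or
without memory?
\item The optimal coefficients may be very large. Does the approximation survive the discretisation of
the path?
\end{enumerate}

\subsection{The classical benchmark}

On an interval, Taylor polynomials converge only for analytic functions. Best polynomial approximations
always converge, and the theorems of Jackson and Bernstein equate their rate with the smoothness of the
function~\cite{DL}. The stochastic Taylor expansion~\cite{KP} is the analogue of the first construction.
Even for analytic vector fields, its convergence is in general local in time~\cite{BA}. We develop the
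analogue of the second. The main point is to find the right notion of smoothness on Wiener space.
Malliavin regularity alone cannot be that notion: the Gaussian variable $\int_0^1f\,dW$ is smooth in the
sense of Malliavin, yet its error $E_M$ decays arbitrarily slowly for suitable $f\in L^2$.

\subsection{Contributions}

\begin{itemize}
\item \textbf{Truncation error.} Every $F\in L^2(\F_1)$ is the sum of a signature series whose
truncations are all optimal (Theorem~\ref{th:rep}). We define a modulus of smoothness $\omega(F,\cdot)$
from two perturbations of the path, with no reference to signatures, and prove (Theorem~\ref{th:main})
\[
\omega(F,1/M)^2\le\frac1{M^2}\sum_{k<M}(2k+1)E_k(F)^2\le\frac73\,\omega(F,1/M)^2 .
\]
\item \textbf{Path-dependent payoffs.} If $F$ is $1$-Lipschitz for the uniform norm, then
$E_M(F)\le CM^{-1/2}$ with an absolute constant (Theorem~\ref{th:lip}). The factor $\sqrt{\log M}$
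suggested by L\'evy's modulus of continuity does not appear. The rate is optimal, as are the resulting
rates for H\"older and barrier functionals (Corollary~\ref{cor:payoff}).
\item \textbf{Nonlinear equations.} For Volterra equations with a kernel of Hurst index $H$ and
coefficients of regularity $\beta\in[1,2]$, the rate is $M^{-\min(2H,\beta/2)}$, up to a logarithm at one
critical point. Otherwise, when $\beta\ge4H$, the order $M^{-2H}$ is exact for \emph{each}
non-degenerate scalar equation with fractional kernel (Theorem~\ref{th:volterra}). Smooth diffusions are
approximated faster than any power of $M$, with no analyticity, ellipticity or short horizon
(Theorem~\ref{th:smooth}).
\item \textbf{Discretisation error.} The error $N^{-1/2}$ of~\cite{ABPR} holds with no condition on the
coefficients, at the price of a factor polynomial in $M$ (Theorem~\ref{th:disc}).
\end{itemize}
All errors are measured in $L^2$, and optimal rates in $L^p$ for $p\ne2$ remain open. Since
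$\dim\V_M=(d+1)^M$, our lower bounds also describe a limitation of linear signature methods: in the cases
where they apply, the error decays only logarithmically in the number of features.

\subsection{Related literature}

The closest work on rates is that of Horvath, Su, Su, Wang and Zhang~\cite{HSSWZ}. They obtain minimax
$L^2$ rates over a class of smooth functionals of It\^o diffusions, and they relate the Brownian case to
polynomial approximation of chaos kernels. Chevyrev, Ferrucci, Lee, Lyons, Oberhauser and
Tapia~\cite{CFLLOT} construct orthogonal signature polynomials for time-extended Brownian motion and
obtain convergent orthogonal series. Lemma~\ref{lem:kernel} below is the point we share with these two
papers. To our knowledge, the characterisation of Theorem~\ref{th:main} and the rates of
Section~\ref{sec:app} are new.

Recent expansions of Taylor type, with convergence under growth conditions, are given in~\cite{CK} for
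functionals of martingales and in~\cite{CHPP} for Volterra equations. Discretised signatures are studied
in~\cite{ABPR,CP26,Hub}.

Several of our tools are classical. Approximation on a simplex through the Jacobi operator follows
Braess and Schwab~\cite{BS}, and moduli of the type~\eqref{eq:omega} are Peetre's
$K$-functionals~\cite{DL}. The doubling of the rate from $H$ to $2H$ is familiar for endpoint
singularities in the $p$-version of the finite element method~\cite{BaS}. Our time insertion is related
to Dupire's horizontal derivative~\cite{Dup}, but it acts in the interior of the path. The random
resampling in Section~\ref{sec:lip} is inspired by Bernstein polynomials.

\subsection{Outline and notation}

Section~\ref{sec:frame} sets up the framework. Sections~\ref{sec:main} and~\ref{sec:app} state the general
results and their applications, which are proved in Sections~\ref{sec:proofs} and~\ref{sec:proofsapp}.

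\paragraph{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\Prob)$ and $\|\cdot\|:=\|\cdot\|_2$. The
constants $c,C>0$ may change from line to line and never depend on $M$ or $N$. The relation $a\asymp b$
means $cb\le a\le Cb$.

\section{Framework}\label{sec:frame}

\subsection{Signatures}

Words are written over the alphabet $\{0,1,\dots,d\}$, with $0$ for time. A word $v$ has length $|v|$, and
its degree $\deg v$ is $|v|$ plus the number of its zeros. There are at most $(d+1)^n$ words of degree $n$.
For a formal series $\ell=\sum_v\ell^vv$, we denote by $\ell^{\le M}$ its restriction to $|v|\le M$, and we
set $\langle\ell,x\rangle:=\sum_v\ell^vx^v$.

Let $\W_{s,t}$ be the signature over $[s,t]$. Let $\WT_{s,t}(N)$ be that of the piecewise linear
interpolation on the grid $\{k/N\}$. Both satisfy Chen's identity and the shuffle identity
$x^vx^w=\langle v\sh w,x\rangle$. By \cite[Proposition~2.6]{ABPR},
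\begin{equation}\label{eq:mom}
\|\W^v_{s,t}\|\vee\|\WT^v_{s,t}(N)\|\le\big(C_d\sqrt{t-s}\big)^{\deg v}.
\end{equation}

\subsection{Chaos kernels}

Let $\Sigma^n_t:=\{s\in\R_+^{n+1}:s_0+\dots+s_n=t\}$, with the measure $ds:=ds_0\cdots ds_{n-1}$, a unit
mass if $n=0$. We write the Wiener--It\^o expansion of $F\in L^2(\F_t)$ in terms of the \emph{gaps}
between integration times:
\[
F=\sum_{n\ge0}\ \sum_{\bi\in\{1,\dots,d\}^n}\int_{0<t_1<\dots<t_n<t}
f_{\bi}(t_1,t_2-t_1,\dots,t-t_n)\,dW^{i_1}_{t_1}\cdots dW^{i_n}_{t_n}.
\]
The $f_{\bi}$ are the \emph{kernels} of $F$, and $\|F\|^2=\sum_{\bi}\int_{\Sigma^n_t}f_{\bi}^2\,ds$.
Throughout, $n$ denotes the length of $\bi$.

\begin{lemma}[Kernels of the signature]\label{lem:kernel}
The processes $\langle\ell^{\le M},\W_t\rangle$ are exactly those whose kernels $f_{\bi}$ are the
restrictions to $\Sigma^n_t$ of polynomials on $\R^{n+1}$, independent of $t$, of degree at most $M-n$
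(zero if $n>M$). If $\ell$ is carried by words of degree at most $L$, these polynomials have degree at
most $L/2$.
\end{lemma}

\begin{proof}
The iterated It\^o integral of the word $0^{k_0}i_10^{k_1}\cdots i_n0^{k_n}$ has the single non-zero kernel
$\prod_js_j^{k_j}/k_j!$. The conversions between It\^o and Stratonovich integrals replace adjacent pairs
$ii$, $i\ge1$, by $\pm\frac12$ times the letter $0$. They preserve the degree and do not increase the
length.
\end{proof}

Let $\mathcal H_{n,m}$ consist of the elements of the $n$-th chaos whose kernels are polynomials of degree
at most $m$ on $\Sigma_1^n$, orthogonal to all polynomials of lower degree. Write $F_{n,m}$ for the
projection of $F$ on $\mathcal H_{n,m}$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:orth}
L^2(\F_1)=\bigoplus_{n,m}\mathcal H_{n,m},\qquad \V_M=\bigoplus_{n+m\le M}\mathcal H_{n,m}.
\end{equation}
We denote by $\Pi_M$ the projection on $\V_M$, and we set $F_L:=\sum_{n+m=L}F_{n,m}$.

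We use one classical fact~\cite{BS,DX}. Let $n\ge1$, $\partial_{jk}:=\partial_j-\partial_k$ and
$\gamma\in\mathbb N^{n+1}$. The Jacobi operator
\[
\A_\gamma:=-s^{-\gamma}\sum_{j<k}\partial_{jk}\big(s^\gamma s_js_k\,\partial_{jk}\,\cdot\,\big)
\]
is symmetric on smooth functions in $L^2(\Sigma^n_1,s^\gamma ds)$, with quadratic form
$\sum_{j<k}\int(\partial_{jk}f)^2s_js_ks^\gamma ds$. It acts on the orthogonal polynomials of degree $m$ for
this weight as multiplication by $m(m+n+|\gamma|)$. We put $\A:=\A_0$, and $\A:=0$ if $n=0$.

\subsection{Two perturbations of the path}

Let $B$ be a Brownian motion independent of $W$. The first perturbation adds noise, and gives the
Ornstein--Uhlenbeck semigroup:
\[
P_\theta F:=\E\big[F\big(e^{-\theta}W+\sqrt{1-e^{-2\theta}}\,B\big)\,\big|\,W\big],\qquad
\NN(F):=\lim_{\theta\downarrow0}\theta^{-2}\|P_\theta F-F\|^2 .
\]
The second inserts time. Let $W^{u,\eps}$ be the Brownian motion that follows $W$ until time $u$, then the
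increments of $B$ on $[0,\eps]$, and then the increments of $W$ after $u$. For $u\le1-\eps$, set
$F^{u,\eps}:=\E[F(W^{u,\eps})\,|\,W]$. We measure how much the place of the insertion matters:
\[
\TT_\eps(F):=\frac1{2\eps^2}\iint_{[0,1-\eps]^2}\|F^{u,\eps}-F^{v,\eps}\|^2\,du\,dv,\qquad
\TT(F):=\lim_{\eps\downarrow0}\TT_\eps(F).
\]
Theorem~\ref{th:main} shows that both limits exist in $[0,\infty]$. Since the mean minimises the quadratic
deviation, any $Y\in L^2$ gives
\begin{equation}\label{eq:centre}
\TT_\eps(F)\le\eps^{-2}\int_0^{1-\eps}\|F^{u,\eps}-Y\|^2\,du .
\end{equation}
The modulus of smoothness of $F$ is defined by
\begin{equation}\label{eq:omega}
\omega(F,\delta)^2:=\inf_{G\in L^2(\F_1)}\Big\{\|F-G\|^2+\delta^2\big(\NN(G)+\TT(G)\big)\Big\}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Truncation error}

Best approximations are usually said to have coefficients that change with the level. At a fixed time,
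this can be avoided.

\begin{theorem}[Optimal expansions]\label{th:rep}
For every $F\in L^2(\F_1)$ there is a series $\ell$ such that
$\langle\ell^{\le M},\W_1\rangle=\Pi_MF$ for all $M$. In particular
\[
F=\sum_{L\ge0}\sum_{|v|=L}\ell^v\,\W_1^v\qquad\text{in }L^2 .
\]
If $E_M(F)=O(M^{-s})$, the sum over $L$ converges almost surely when $s>0$, and almost surely absolutely
when $s>1/2$.
\end{theorem}

By scaling, every adapted square-integrable process thus has a representation
$X_t=\langle\ell_t,\W_t\rangle$ of the form considered in~\cite{ABPR}, summed level by level. Its rate of
convergence is described by the next result.

\begin{theorem}[Direct and inverse theorem]\label{th:main}
For every $F\in L^2(\F_1)$,
\begin{equation}\label{eq:spec}
\NN(F)=\sum_{n,m}n^2\|F_{n,m}\|^2,\qquad \TT(F)=\sum_{n,m}m(m+n)\|F_{n,m}\|^2,
\end{equation}
and, for every $M\ge1$,
\begin{equation}\label{eq:equiv}
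\omega(F,1/M)^2\le\frac1{M^2}\sum_{k=0}^{M-1}(2k+1)E_k(F)^2\le\frac73\,\omega(F,1/M)^2 .
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] $E_M(F)\le2\,\omega(F,1/M)$;
\item[(ii)] for $0<s<1$, $E_M(F)=O(M^{-s})$ if and only if $\omega(F,\delta)=O(\delta^s)$;
\item[(iii)] for every $s>0$, $\sum_{M\ge1}M^{2s-1}E_M(F)^2<\infty$ if and only if $F$ is in the domain of
$\Lambda^{s/2}$, where $\Lambda$ is the self-adjoint operator of the closed form $\NN+\TT$.
\end{enumerate}
\end{theorem}

Time-independent coefficients need no separate theory.

\begin{proposition}[Processes]\label{prop:proc}
Let $W^{d+1}$ be an additional independent Brownian motion. Then
$\overline E_M(X)=E_{M+1}\big(\int_0^1X_t\,dW^{d+1}_t\big)$, the right-hand side being computed in
dimension $d+1$.
\end{proposition}

\subsection{Discretisation error}

The following estimate involves the size of the random variable only, and not that of its coefficients.

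\begin{theorem}[Stability under discretisation]\label{th:disc}
There is a constant $C$, depending only on $d$, such that for all $M\ge1$, $N\ge CM^4$ and
$\ell=\ell^{\le M}$,
\[
\big\|\langle\ell,\W_1-\WT_1(N)\rangle\big\|\le C\,M^3N^{-1/2}\,\big\|\langle\ell,\W_1\rangle\big\| .
\]
\end{theorem}

We do not claim that the powers of $M$ are optimal.

\begin{corollary}[Total error]\label{cor:total}
Let $\ell$ be the expansion of $F$ given by Theorem~\ref{th:rep}. For $M\ge1$ and $N\ge CM^4$,
\[
\big\|F-\langle\ell^{\le M},\WT_1(N)\rangle\big\|\le E_M(F)+CN^{-1/2}\sum_{k<M}(k+1)^2E_k(F).
\]
\end{corollary}

Every polynomial rate in $M$ is therefore attained by the discretised signature, with $N$ polynomial in $M$.

\section{Applications}\label{sec:app}

\subsection{Path-dependent payoffs}

Equip $C_0([0,1];\R^d)$ with the norm $|w|_\infty:=\max_t|w_t|$, where $|\cdot|$ is Euclidean. Set
$\lip F(w):=\limsup_{y\to w}|F(y)-F(w)|/|y-w|_\infty$.

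\begin{theorem}[Jackson inequality on Wiener space]\label{th:lip}
There is an absolute constant $C$ with the following property. If $F$ is Lipschitz on bounded sets and
$F(W)\in L^2$, then
\[
E_M(F)\le C\,M^{-1/2}\,\|\lip F(W)\|,\qquad M\ge1 .
\]
\end{theorem}

This covers, for example, lookback and Asian payoffs of geometric Brownian motion.

\begin{corollary}[H\"older and barrier payoffs]\label{cor:payoff}\leavevmode
\begin{enumerate}
\item[(i)] For $0<a\le1$, the supremum of $E_M(F)$ over all $F$ with $|F(w)-F(y)|\le|w-y|_\infty^a$ lies
between $cM^{-a/2}$ and $CM^{-a/2}$, with absolute constants.
\item[(ii)] Let $\Phi$ be Lipschitz, with $\Prob(|\Phi(W)|\le\eta)=O(\eta)$ as $\eta\downarrow0$. Then
$E_M(\mathbf 1_{\Phi\le0})=O(M^{-1/4})$. This order is attained for $\Phi(w)=w^1_1$.
\end{enumerate}
\end{corollary}

\subsection{Stochastic Volterra equations}

Let $H\in(0,1/2)$ and $\beta\in[1,2]$. We say that a function is of class $\mathcal C^\beta$ if it is
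Lipschitz and, when $\beta>1$, its gradient is $(\beta-1)$-H\"older. Consider in $\R^q$ the equation
\begin{equation}\label{eq:volterra}
X_t=x+\int_0^tK(t-s)\big(b(X_s)\,ds+\sigma(X_s)\,dW_s\big),
\end{equation}
where $K\in C^1((0,2];\R^{q\times q})$ satisfies
\begin{equation}\label{eq:K}
|K(r)|+r|K'(r)|\le Cr^{H-1/2}.
\end{equation}
For Lipschitz $b$ and $\sigma$, it has a unique solution, which is bounded and continuous in every
$L^p$~\cite{Zh}.

\begin{theorem}[Volterra equations]\label{th:volterra}
Let $b$, $\sigma$ and $\varphi:\R^q\to\R$ be of class $\mathcal C^\beta$.
\begin{enumerate}
\item[(i)] For $M\ge2$,
\[
E_M(\varphi(X_1))+\overline E_M(\varphi(X))\le C\,M^{-\min(2H,\,\beta/2)},
\]
with an additional factor $(\log M)^{1/4}$ in the single case $(H,\beta)=(1/4,1)$.
\item[(ii)] Suppose that $q=1$, $K(r)=r^{H-1/2}$, $\beta\ge4H$, $(H,\beta)\ne(1/4,1)$ and
$\Prob(\sigma(X_1)\ne0)>0$. Then
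\[
E_M(X_1)\asymp\overline E_M(X)\asymp M^{-2H}.
\]
\end{enumerate}
\end{theorem}

Part (ii) applies to Lipschitz coefficients when $H<1/4$, and to $\mathcal C^2$ coefficients for all
$H<1/2$. By \cite[Theorem~3.3]{ABPR}, these processes have no representation with coefficients in
$\mathcal L^1$. The exponent $\beta/2$ in (i) cannot be improved uniformly over bounded subsets of
$\mathcal C^\beta$ (Remark~\ref{rem:sharp}).

\begin{remark}
The constant kernel satisfies~\eqref{eq:K} for every $H<1/2$. It\^o equations with Lipschitz coefficients,
for which~\cite{CP25} gives convergence without a rate, therefore have the rate $M^{-1/2}$. Block-diagonal
kernels cover the pair formed by a rough factor and a log-price whose volatility is a bounded Lipschitz
function of that factor. Part (i) then applies to put payoffs.
\end{remark}

\subsection{Smooth diffusions}

\begin{theorem}[Smooth diffusions]\label{th:smooth}
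Let $dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$, $X_0=x$. Suppose that $b$, $\sigma$ and $\varphi$ are smooth, with
bounded derivatives of every order at least one. Then, for every $r>0$,
\[
E_M(\varphi(X_1))+\overline E_M(\varphi(X))=O(M^{-r}).
\]
\end{theorem}

By Theorem~\ref{th:rep} and Corollary~\ref{cor:total}, $\varphi(X_1)$ is then the sum of an almost surely
absolutely convergent signature series, and the total error is $O(M^{-r}+N^{-1/2})$ for $N\ge CM^4$. The
assumptions are invariant under rescaling time, so this holds on every horizon.

\section{Proofs of the truncation and discretisation estimates}\label{sec:proofs}

\subsection{Truncation error}

\begin{proof}[Proof of Theorem~\ref{th:rep}]
Since $\W_1^0=1$, the shuffle identity gives $\W_1^v=\langle v\sh0,\W_1\rangle$, and $v\sh0$ is a sum of
words of length $|v|+1$. Iterating, we can write $F_L\in\V_L$ as $\langle\ell_L,\W_1\rangle$ with $\ell_L$
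carried by words of length exactly $L$. Take $\ell:=\sum_L\ell_L$.

If $E_M(F)=O(M^{-s})$ with $s>0$, then $\sum_L\|F_L\|^2\log^2(L+2)<\infty$, and the Rademacher--Menshov
theorem gives almost sure convergence. If $s>1/2$, the bound
$\sum_{2^j<L\le2^{j+1}}\|F_L\|\le2^{j/2}E_{2^j}(F)$ shows that $\sum_L\|F_L\|<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The operator $P_\theta$ multiplies the $n$-th chaos by $e^{-n\theta}$. The formula for $\NN$ follows by
monotone convergence. Denote by $\TT^*(F)$ the series claimed for $\TT(F)$.

\emph{Insertion acts on one gap.} Conditioning on $W$ removes the part of each iterated integral in which
some integration time falls in the inserted segment. Hence the kernel of $F^{u,\eps}\in L^2(\F_{1-\eps})$
at $s\in\Sigma^n_{1-\eps}$ is $f_{\bi}(s+\eps e_j)$, where $j$ is the index of the gap containing $u$ and
$e_0,\dots,e_n$ is the canonical basis. That gap has length $s_j$, so
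\begin{equation}\label{eq:Teps}
\TT_\eps(F)=\eps^{-2}\sum_{\bi}\sum_{j<k}\int_{\Sigma^n_{1-\eps}}s_js_k
\big(f_{\bi}(s+\eps e_j)-f_{\bi}(s+\eps e_k)\big)^2ds .
\end{equation}

\emph{Upper bound.} Let $F\in\V_M$. Write the difference in~\eqref{eq:Teps} as
$\eps\int_0^1\partial_{jk}f_{\bi}(y_r)\,dr$, with $y_r:=s+\eps(re_j+(1-r)e_k)$. For fixed $r$, the map
$s\mapsto y_r$ is a translation into $\Sigma_1^n$ that decreases no coordinate. Jensen's inequality gives
\[
\TT_\eps(F)\le\sum_{\bi}\sum_{j<k}\int_{\Sigma^n_1}y_jy_k(\partial_{jk}f_{\bi})^2dy=\TT^*(F).
\]
For fixed $\eps$, the form $\TT_\eps$ is continuous on $L^2$. Applying the bound to $\Pi_MF$ and letting
$M\to\infty$ gives $\TT_\eps(F)\le\TT^*(F)$ for every $F$.

\emph{Lower bound.} Let $P:=\Pi_MF$, with kernels $p_{\bi}$. Polarise~\eqref{eq:Teps} and substitute
$y=s+\eps e_j$. This gives $\TT_\eps(F,P)=\sum_{\bi}\int_{\Sigma^n_1}f_{\bi}\,\A^\eps p_{\bi}\,dy$, a finite
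sum, where
\[
\A^\eps p(y):=\eps^{-2}\sum_{j\ne k}(y_j-\eps)^+\,y_k\,\big(p(y)-p(y-\eps e_j+\eps e_k)\big).
\]
By Taylor's formula, the terms $(j,k)$ and $(k,j)$ add up to
\[
\eps^{-1}\big((y_k\wedge\eps)y_j-(y_j\wedge\eps)y_k\big)\partial_{jk}p-y_jy_k\,\partial_{jk}^2p+O(\eps),
\]
uniformly on $\Sigma_1^n$. This expression is bounded, and in the interior it tends to
$-\partial_{jk}(y_jy_k\partial_{jk}p)$. By dominated convergence,
$\TT_\eps(F,P)\to\sum_{\bi}\int f_{\bi}\,\A p_{\bi}=\TT^*(P)$. In the same way $\TT_\eps(P)\to\TT^*(P)$. The
Cauchy--Schwarz inequality now gives $\TT^*(P)\le\liminf_\eps\TT_\eps(F)$. Letting $M\to\infty$ completes
the proof of~\eqref{eq:spec}.

\emph{The modulus.} By~\eqref{eq:spec}, $\Lambda$ acts on $\mathcal H_{n,m}$ as
$\lambda_{n,m}:=n^2+nm+m^2$, which lies in $[\frac34L^2,L^2]$ for $L=n+m$. Minimising~\eqref{eq:omega}
componentwise,
\[
\omega(F,1/M)^2=\sum_{n,m}\frac{\lambda_{n,m}}{M^2+\lambda_{n,m}}\,\|F_{n,m}\|^2 .
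\]
The weight lies between $\frac37\min(1,L^2/M^2)$ and $\min(1,L^2/M^2)$. On the other hand,
$E_k(F)^2=\sum_{L>k}\|F_L\|^2$ gives
\[
\sum_{k<M}(2k+1)E_k(F)^2=\sum_L\min(L,M)^2\|F_L\|^2 .
\]
This proves~\eqref{eq:equiv}. Statement (i) follows because $E_k(F)$ is non-increasing in $k$, and (ii) is
then immediate from~\eqref{eq:equiv}. Both conditions in (iii) are equivalent to
$\sum_LL^{2s}\|F_L\|^2<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proc}]
The only non-zero kernels of $\int_0^1X\,dW^{d+1}$ have an index $(\bi,d+1)$ with
$\bi\in\{1,\dots,d\}^n$. Parametrise $\Sigma_1^{n+1}$ by $(s_0,\dots,s_n)$. This kernel is then the kernel of
index $\bi$ of $X_t$, at $t=s_0+\dots+s_n$. By Lemma~\ref{lem:kernel}, the square of either side is the sum
over $\bi$ of the squared distances of these functions to the polynomials of degree at most $M-n$.
\end{proof}

\subsection{Discretisation error}

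The proof uses a norm in which the horizon is exponentially distributed. In that norm, the exact signature
is stable and deleting a letter costs only a power of $M$.

\begin{proof}[Proof of Theorem~\ref{th:disc}]
\emph{Reduction.} The parts of $\ell$ of even and of odd degree give orthogonal random variables, by the
symmetry $W\mapsto-W$. We may treat them separately. Shuffling a word with $0$ raises its degree by $2$ and
changes neither $\W_1^v$ nor $\WT^v_1(N)$. We may thus assume that all words of $\ell$ have the same degree
$L\in\{2M,2M+1\}$.

On the span of the words of degree at most $L$, define a Hilbert norm by
\[
|a|_*^2:=\int_0^\infty Le^{-Lt}\,\|\langle a,\W_t\rangle\|^2dt
=L\sum_{\bi}\int_{\R_+^{n+1}}f_{\bi}(s)^2e^{-L(s_0+\dots+s_n)}\,ds_0\cdots ds_n,
\]
where the $f_{\bi}$ are the polynomial kernels of $\langle a,\W_t\rangle$. By scaling and Stirling's formula,
\begin{equation}\label{eq:stirling}
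|\ell|_*^2=L!\,L^{-L}\,\|\langle\ell,\W_1\rangle\|^2\le C\sqrt L\,e^{-L}\,\|\langle\ell,\W_1\rangle\|^2 .
\end{equation}

\emph{Deleting a suffix.} The Laguerre polynomials $\mathsf L_j$ are orthonormal for $e^{-s}ds$, with
$\mathsf L_j(0)=1$ and $\mathsf L_j'=-\sum_{i<j}\mathsf L_i$. Hence a polynomial $p$ of degree at most $k$
satisfies
\begin{equation}\label{eq:laguerre}
p(0)^2\le(k+1)L\int_0^\infty p^2e^{-Ls}ds,\qquad
\int_0^\infty(p')^2e^{-Ls}ds\le k^2L^2\int_0^\infty p^2e^{-Ls}ds .
\end{equation}
Define $R_v$ by $(R_va)^w:=a^{wv}$. In It\^o form,
\[
d\langle a,\W_t\rangle=\sum_{i\ge1}\langle R_ia,\W_t\rangle\,dW^i_t
+\Big\langle\Big(R_0+\frac12\sum_{i\ge1}R_i^2\Big)a,\W_t\Big\rangle dt .
\]
Compare this with the proof of Lemma~\ref{lem:kernel}. For $i\ge1$, the kernels associated with $R_ia$ are
$f_{(\bi,i)}(s_0,\dots,s_n,0)$, and the kernels of the drift are $\partial_nf_{\bi}$.
By~\eqref{eq:laguerre} with $k\le L/2$, the operator norms satisfy $|R_i|_*\le L$ and $|R_0|_*\le dL^2$.
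Therefore
\begin{equation}\label{eq:Rv}
|R_v|_*\le(\sqrt d\,L)^{\deg v},\qquad (a^{\varnothing})^2\le L\,|a|_*^2,
\end{equation}
where the second bound is~\eqref{eq:laguerre} for the kernel of order zero.

\emph{One step.} Set $R(x):=\sum_vx^vR_v$, so that $\langle a,y\otimes x\rangle=\langle R(x)a,y\rangle$. Let
$S$ and $\widetilde S$ be the exact and the discretised signature over one step, and put
$z:=LN^{-1/2}$. For deterministic $a$, Chen's identity gives
\begin{equation}\label{eq:exact}
\E\,|R(S)a|_*^2=\int_0^\infty Le^{-Lt}\,\|\langle a,\W_{t+1/N}\rangle\|^2dt\le e^{L/N}|a|_*^2 .
\end{equation}
We have $S^w=\widetilde S^w$ when $\deg w\le1$. Moreover, $\E[S^v(S^w-\widetilde S^w)]=0$ when
$\deg v+\deg w\le3$. For odd total degree this follows by symmetry. The only remaining case is
$v=\varnothing$ and $\deg w=2$, where the two means agree. Using~\eqref{eq:mom} and~\eqref{eq:Rv}, and
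summing a geometric series for $z$ small, we obtain for deterministic $a,a'$
\begin{equation}\label{eq:local}
\E\,|R(S-\widetilde S)a'|_*^2\le Cz^4|a'|_*^2,\qquad
\big|\E\big(R(S)a,\,R(S-\widetilde S)a'\big)_*\big|\le Cz^4|a|_*|a'|_* .
\end{equation}

\emph{Iteration.} Let $S_k$ and $\widetilde S_k$ correspond to the $k$-th step. Put
\[
a_k:=R(S_k)\cdots R(S_N)\ell,\qquad \tilde a_k:=R(\widetilde S_k)\cdots R(\widetilde S_N)\ell,\qquad
\delta_k:=a_k-\tilde a_k,
\]
with $a_{N+1}=\tilde a_{N+1}=\ell$. Then
$\delta_k=R(S_k)\delta_{k+1}+R(S_k-\widetilde S_k)(a_{k+1}-\delta_{k+1})$, and $(S_k,\widetilde S_k)$ is
independent of $(a_{k+1},\delta_{k+1})$. By~\eqref{eq:exact} and~\eqref{eq:local},
\[
\E|\delta_k|_*^2\le\big(e^{L/N}+Cz^4\big)\E|\delta_{k+1}|_*^2+Cz^4e^{L(N-k)/N}|\ell|_*^2 .
\]
The assumption $N\ge CM^4$ makes $z$ small and $Nz^4=L^4/N\le1$. The discrete Gronwall lemma gives
$\E|\delta_1|_*^2\le CL^4N^{-1}e^L|\ell|_*^2$. Finally,
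$\langle\ell,\W_1-\WT_1(N)\rangle=\delta_1^\varnothing$. By~\eqref{eq:Rv} and~\eqref{eq:stirling}, its second
moment is at most $CL^{11/2}N^{-1}\|\langle\ell,\W_1\rangle\|^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
Apply Theorem~\ref{th:disc} to the part of $\ell$ of length $1$, which has norm at most $E_0(F)$. Apply it
also to each block of lengths $2^j<L\le2^{j+1}\wedge M$, which has norm at most $E_{2^j}(F)$. Then sum, using
the monotonicity of $E_k(F)$.
\end{proof}

\section{Proofs of the applications}\label{sec:proofsapp}

\subsection{Path-dependent payoffs}\label{sec:lip}

We smooth $F$ in space, and then average it over random observation times. A comparison of covariances,
used in place of a comparison of paths, shows that this averaging costs no logarithm.

\begin{proof}[Proof of Theorem~\ref{th:lip}]
Multiplying $F$ by $\min(1,(R+1-|w|_\infty)^+)$ gives a Lipschitz function whose slope is at most
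$\lip F+|F|\mathbf 1_{|w|_\infty\ge R}$. Letting $R\to\infty$, we may assume that $F$ is Lipschitz. By
homogeneity, we also assume $\|\lip F(W)\|\le1$. Let $\nu=2^J\ge2$ with $M\le\nu\le2M$. By
Theorem~\ref{th:main}(i), it suffices to construct $G\in L^2(\F_1)$ with
\begin{equation}\label{eq:goal}
\|F-G\|^2\le C/\nu,\qquad \NN(G)+\TT(G)\le C\nu .
\end{equation}
All constants in this proof are absolute.

\emph{Step 1: smoothing in space.} Write $W=\sum_IZ_I\int_0^\cdot\psi_I$, where the $\psi_I$ are the Haar
functions and the $Z_I$ are independent standard Gaussian vectors. The constant function has level $|I|=0$.
Level $j\ge1$ consists of the $2^{j-1}$ functions with supports of length $2^{1-j}$. The primitives of level
$j$ have disjoint supports and height at most $2^{-j/2}$. If $\mathsf N^{(j)}$ is the number operator of the
variables of level $j$, it follows that
\[
\E[F\,\mathsf N^{(j)}F]=\sum_{|I|=j}\E|\partial_IF|^2\le2^{-j}.
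\]
Let $F'$ be the conditional expectation of $F$ given the levels $j\le J$. Define
\[
\mathsf A:=\sum_{j\le J}2^{3j/4}\,\mathsf N^{(j)},\qquad g:=e^{-\mathsf A/\nu}F' .
\]
The Gaussian Poincar\'e inequality gives $\|F-F'\|^2\le1/\nu$, and $\E[F'\mathsf AF']\le\sum_j2^{-j/4}\le7$.
Since $(1-e^{-x})^2\le x$ and $x^2e^{-2x}\le x$ for $x\ge0$,
\begin{equation}\label{eq:g}
\|F-g\|^2\le C/\nu,\qquad \|\mathsf Ag\|^2\le7\nu,\qquad \E[g\,\mathsf Ag]\le7 .
\end{equation}

We regard $g$ as a smooth function of the grid values $X:=(W_{k/\nu})_{1\le k\le\nu}$. By Mehler's formula,
$g=\E[F(SW+W')\,|\,W]$, where $W'$ is independent of $W$ and $SW+W'$ is a Brownian motion. The operator $S$
multiplies level $j$ by $\exp(-2^{3j/4}/\nu)$ if $j\le J$, and by $0$ otherwise. These factors decrease
with $j$. Hence $S$ is a convex combination of $0$ and of dyadic linear interpolations, and it contracts
$|\cdot|_\infty$. Therefore $g$ is Lipschitz, and
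\begin{equation}\label{eq:l1}
\Big\|\sum_k|\partial_{x_k}g(X)|\Big\|\le1 .
\end{equation}

\emph{Step 2: the number operators of the cells.} Let $\nabla_i$ and $\mathsf N_i$ be the gradient and the
number operator for the normalised increment $\xi_i:=\sqrt\nu\,(W_{i/\nu}-W_{(i-1)/\nu})$. We claim that
\begin{equation}\label{eq:cells}
\sum_{i=1}^\nu\|\mathsf N_ig\|^2=\sum_i\E|\nabla_ig|^2+\sum_i\E|\nabla_i^2g|^2\le C,
\end{equation}
where matrices carry the Hilbert--Schmidt norm. The first sum on the right is at most
$\E[g\,\mathsf Ag]\le7$. For the second, put $g_{II'}:=\partial_I\partial_{I'}g$. The change of variables
between $(\xi_i)$ and $(Z_I)_{|I|\le J}$ is orthogonal, with entries $\nu^{-1/2}\psi_I(t)$ for $t$ in the
$i$-th cell. Thus
\[
\sum_i|\nabla_i^2g|^2=\frac1\nu\int_0^1\Big|\sum_{I,I'}\psi_I(t)\psi_{I'}(t)\,g_{II'}\Big|^2dt .
\]
For given levels $j$ and $l$, only one pair $(I,I')$ contributes at each $t$, and
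$\int\psi_I^2\psi_{I'}^2\le2^{j\wedge l}\le2^{(j+l)/2}$. The triangle and Cauchy--Schwarz inequalities over
$(j,l)$ bound the last display by
\[
\frac1\nu\Big(\sum_{j,l}2^{-(j+l)/4}\Big)\sum_{I,I'}2^{3|I|/4}\,2^{3|I'|/4}\,|g_{II'}|^2 .
\]
The last sum has expectation at most $\|\mathsf Ag\|^2\le7\nu$, as one sees on Hermite polynomials. This
proves~\eqref{eq:cells}.

\emph{Step 3: random observation times.} Extend $W$ to $\R_+$. Let $\Xi$ be an independent Poisson process
of intensity $\nu^2$, let $\tau_i$ be its $(i\nu)$-th point, and set $\tau_0:=0$. The lengths
$h_i:=\tau_i-\tau_{i-1}$ are independent Gamma variables, with mean $\nu^{-1}$, variance $\nu^{-3}$ and
$\E[1/h_i]=\nu^2/(\nu-1)\le2\nu$. Define
\[
Y^\Xi_k:=\sum_{i\le k}\frac{W_{\tau_i}-W_{\tau_{i-1}}}{\sqrt{\nu h_i}}\quad(1\le k\le\nu),\qquad
\widehat G:=\E[g(Y^\Xi)\,|\,W],\qquad G:=\E[\widehat G\,|\,\F_1].
\]
Given $\Xi$, the pair $(X,Y^\Xi)$ is Gaussian and $Y^\Xi$ has the law of $X$. The cross-covariance of $X_j$
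and $Y_k^\Xi$ is $\phi(\frac j\nu\wedge\tau_k)$ times the identity, where $\phi$ is piecewise linear with
nodes $\tau_k$ and
\[
\phi(\tau_k)=\sum_{i\le k}\sqrt{h_i/\nu}
=\frac12\Big(\tau_k+\frac k\nu\Big)-\frac12\sum_{i\le k}\big(\sqrt{h_i}-\nu^{-1/2}\big)^2 .
\]
Hence the differences $c_{jk}:=\phi(\frac j\nu\wedge\tau_k)-\frac{j\wedge k}\nu$ satisfy
\[
\max_{j,k}|c_{jk}|\le\frac32\max_{k\le\nu}\Big|\tau_k-\frac k\nu\Big|
+\frac12\sum_{i\le\nu}\big(\sqrt{h_i}-\nu^{-1/2}\big)^2 .
\]
By Doob's inequality and $(\sqrt h-\nu^{-1/2})^2\le\nu(h-\nu^{-1})^2$, the right-hand side has expectation
at most $7/(2\nu)$.

For fixed $\Xi$, let $(X^r,Y^r)$, $r\in[0,1]$, be the Gaussian pair whose covariance interpolates linearly
between those of $(X,X)$ and $(X,Y^\Xi)$. Only the cross-covariance depends on $r$. The Gaussian
interpolation formula~\cite{Pr} gives
\[
\frac d{dr}\E[g(X^r)g(Y^r)]=\sum_{j,k}c_{jk}\,\E\big[\partial_{x_j}g(X^r)\cdot\partial_{x_k}g(Y^r)\big].
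\]
By~\eqref{eq:l1}, this is at most $\max|c_{jk}|$ in absolute value. Integrating in $r$ and averaging over
$\Xi$, we get
\begin{equation}\label{eq:resample}
\E\,|g(X)-g(Y^\Xi)|^2\le7/\nu .
\end{equation}
Together with~\eqref{eq:g} and Jensen's inequality, this gives the first bound in~\eqref{eq:goal}.

\emph{Step 4: smoothness of $G$.} For fixed $\Xi$, the vector $Y^\Xi$ is a linear function of $W$ with the
law of $X$. Hence $\|P_\theta G-G\|\le\|P_\theta g-g\|$, and
$\NN(G)\le\NN(g)\le\|\mathsf Ag\|^2\le7\nu$.

To compute $\widehat G^{u,\eps}$, we observe $W^{u,\eps}$ along the following Poisson process: shift the
points of $\Xi$ after $u$ by $\eps$, and add independent Poisson points in $[u,u+\eps]$. There are three
cases.
\begin{itemize}
\item With probability $e^{-\nu^2\eps}$, no point is added. Only the cell $i=i(u)$ containing $u$ is
affected, and none if $u>\tau_\nu$. Its normalised increment undergoes an Ornstein--Uhlenbeck step of
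duration $\frac12\log(1+\eps/h_i)\le\eps/(2h_i)$. For fixed $\Xi$, after averaging over $B$, this changes
$g(Y^\Xi)$ by at most $\eps\|\mathsf N_ig\|/(2h_i)$ in $L^2$.
\item With probability $\nu^2\eps+O(\eps^2)$, one point is added. For almost every $\Xi$, the resulting
variable tends to $g(Y^{\Xi+\delta_u})$ in $L^2$ as $\eps\downarrow0$.
\item Two or more points are added with probability $O(\eps^2)$.
\end{itemize}
In every case, the resulting variable has norm $\|g\|$ given the observation times. Therefore
\[
\eps^{-1}\|\widehat G^{u,\eps}-\widehat G\|\le
\frac12\,\E\big[h_{i(u)}^{-2}\|\mathsf N_{i(u)}g\|^2\mathbf 1_{u<\tau_\nu}\big]^{1/2}
+\nu^2\big\|\E[g(Y^{\Xi+\delta_u})-g(Y^\Xi)\,|\,W]\big\|+\rho_\eps(u),
\]
where, for fixed $\nu$, $\rho_\eps$ is bounded uniformly and tends to $0$ pointwise.

By~\eqref{eq:cells}, the square of the first term has integral in $u$ at most
$\sum_i\E[1/h_i]\,\|\mathsf N_ig\|^2\le C\nu$. For the second term, we use Bessel's inequality for the first
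Poisson chaos~\cite[Chapter~18]{LP}. It states that a square-integrable function $\Psi$ of $\Xi$ satisfies
\[
\nu^2\int_0^\infty\big(\E[\Psi(\Xi+\delta_u)-\Psi(\Xi)]\big)^2du\le\operatorname{Var}\Psi(\Xi).
\]
We apply it conditionally on $W$. By~\eqref{eq:resample}, the square of the second term has integral at most
$\nu^2\,\E\operatorname{Var}(g(Y^\Xi)\,|\,W)\le7\nu$.

Finally, $G^{u,\eps}=\E[\widehat G^{u,\eps}\,|\,\F_{1-\eps}]$. Taking $Y=\E[\widehat G\,|\,\F_{1-\eps}]$
in~\eqref{eq:centre} and letting $\eps\downarrow0$ gives $\TT(G)\le C\nu$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{remark}[A lower bound]\label{rem:sharp}
Let $Z$ be a standard Gaussian variable of the first chaos, and let $\lambda:=2\sqrt M$. For odd $n$, the
$n$-th chaos component of $\sin(\lambda Z)$ has squared norm $e^{-4M}(4M)^n/n!$. Since $\V_M$ lies in the
chaoses of order at most $M$, Chebyshev's inequality for the Poisson law gives
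\[
E_M(\sin\lambda Z)^2\ge\tfrac12(1-e^{-8M})-\tfrac4{9M}\ge\tfrac1{20}.
\]
The functions $\lambda^{-\beta}\sin(\lambda\,\cdot)$ are bounded in $\mathcal C^\beta$. Taking $b=0$ and
$\sigma$ constant in~\eqref{eq:volterra} shows that the exponent $\beta/2$ in Theorem~\ref{th:volterra}(i)
is optimal.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:payoff}]
(i) The case $a=1$ of the upper bound is Theorem~\ref{th:lip}. For $a<1$, the function
$w\mapsto\inf_y\{F(y)+L|w-y|_\infty\}$ is $L$-Lipschitz and lies within $L^{-a/(1-a)}$ of $F$. Apply
Theorem~\ref{th:lip} to it, with $L=M^{(1-a)/2}$. For the lower bound, apply Remark~\ref{rem:sharp} to
$\frac12\lambda^{-a}\sin(\lambda w^1_1)$.

(ii) The function $F_\eta:=\min(1,(1-\Phi/\eta)^+)$ satisfies $\|F_\eta-\mathbf 1_{\Phi\le0}\|^2\le C\eta$
and $\|\lip F_\eta\|^2\le C/\eta$. Take $\eta=M^{-1/2}$. For $\Phi(w)=w_1^1$, the squared norms of the chaos
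components are the Taylor coefficients of $\frac14+\frac1{2\pi}\arcsin\rho$, by Sheppard's formula. They are
of order $n^{-3/2}$ for odd $n$, so that $E_M^2\ge cM^{-1/2}$.
\end{proof}

\subsection{Stochastic Volterra equations}

Put $k(r):=r^{2H-1}$. We use two standard facts. First, for $p\in\{2,4\}$ and any deterministic kernel $K$,
the Burkholder and Minkowski inequalities give
\begin{equation}\label{eq:bdg}
\Big\|\int_0^tK(t-s)(y_s\,ds+y'_s\,dW_s)\Big\|_p^2\le C\int_0^t|K(t-s)|^2\big(\|y_s\|_p^2+\|y_s'\|_p^2\big)ds .
\end{equation}
Second, suppose that a bounded function $g\ge0$ satisfies $g\le f+Ck*g$ on a subinterval $[0,T]$ of $[0,1]$.
Then $g\le f+\rho*f$, where $\rho:=\sum_{n\ge1}(Ck)^{*n}\in L^1(0,1)$. This majorant does not depend on $g$,
and its norm in any $L^p(0,1)$ is at most a constant times that of $f$. We refer to this as Gronwall's lemma.

\begin{proof}[Proof of Theorem~\ref{th:volterra}(i)]
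The pair $(X,\int_0^\cdot\varphi(X)\,dW^{d+1})$ solves an equation of the same type, with kernel
$\operatorname{diag}(K,1)$. By Proposition~\ref{prop:proc}, it is thus enough to bound $E_M(\varphi(X_1))$.

\emph{Regularisation.} Let $\eta\in(0,1]$, and let $\kappa>0$ range over a bounded interval. The constants
below depend on neither. Replace $K$ by $K(\cdot+\eta)$, and replace $b,\sigma,\varphi$ by their convolutions
with an even mollifier of width $\kappa$. The three functions move by $O(\kappa^\beta)$ and keep their
Lipschitz constants. Their second derivatives are bounded by $C\Gamma$, where $\Gamma:=\kappa^{\beta-2}$.
By~\eqref{eq:K}, the kernel moves by $O(\eta^H)$ in $L^2(0,1)$.

Let $G$ be the analogue of $\varphi(X_1)$ for the regularised data. By~\eqref{eq:bdg} and Gronwall's lemma,
the regularised solution is bounded in $L^4$, and
\begin{equation}\label{eq:reg}
\|\varphi(X_1)-G\|\le C(\kappa^\beta+\eta^H).
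\end{equation}
From now on, $K,b,\sigma,\varphi$ and $X$ denote the regularised objects.

\emph{A perturbation estimate.} Both perturbations will produce a process $X'=X+\delta$ satisfying, for
$t\ge u$,
\begin{equation}\label{eq:pert}
\delta_t=A_t+R_t+\int_u^tK(t-s)\big((b(X'_s)-b(X_s))\,ds+(\sigma(X'_s)-\sigma(X_s))\,dW_s\big),
\end{equation}
with $\E[R_t\,|\,W]=0$. Put $\bar\delta_t:=\E[\delta_t\,|\,W]$. Since $X$ is a function of $W$, Taylor's
formula gives, for $\psi\in\{b,\sigma,\varphi\}$,
\begin{equation}\label{eq:taylor}
\big\|\E[\psi(X'_t)-\psi(X_t)\,|\,W]\big\|^2\le C\big(\|\bar\delta_t\|^2+\Gamma^2\|\delta_t\|_4^4\big).
\end{equation}
Conditioning on $W$ commutes with the integrals in~\eqref{eq:pert}. Hence~\eqref{eq:bdg} yields
\begin{align}
\|\delta_t\|_4^2&\le C\big(\|A_t\|_4^2+\|R_t\|_4^2\big)+C\int_u^tk(t-s)\|\delta_s\|_4^2\,ds,\label{eq:d4}\\
\|\bar\delta_t\|^2&\le C\|A_t\|^2+C\int_u^tk(t-s)\big(\|\bar\delta_s\|^2+\Gamma^2\|\delta_s\|_4^4\big)ds .\label{eq:d2}
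\end{align}

\emph{Adding noise.} Let $X'$ be driven by $e^{-\theta}W+\sqrt{1-e^{-2\theta}}B$. Then~\eqref{eq:pert} holds
with $u=0$ and
\[
A_t=(e^{-\theta}-1)\int_0^tK(t-s)\sigma(X_s')\,dW_s,\qquad
R_t=\sqrt{1-e^{-2\theta}}\int_0^tK(t-s)\sigma(X_s')\,dB_s .
\]
For $\theta\le1$ we have $\|A_t\|_4\le C\theta$ and $\|R_t\|_4^2\le C\theta$. By~\eqref{eq:d4}
and~\eqref{eq:d2}, $\|\delta_t\|_4^2\le C\theta$ and $\|\bar\delta_t\|\le C\Gamma\theta$.
By~\eqref{eq:taylor}, $\NN(G)\le C\Gamma^2$.

\emph{Inserting time.} Let $\eps\le\eta$, let $\bar X$ be driven by $W^{u,\eps}$, and put
$X'_t:=\bar X_{t+\eps}$ for $u\le t\le1-\eps$. Then~\eqref{eq:pert} holds with
\begin{align*}
A_t&=\int_0^u\big(K(t+\eps-s)-K(t-s)\big)\big(b(X_s)\,ds+\sigma(X_s)\,dW_s\big)
+\int_0^\eps K(t+\eps-u-s)\,b(\bar X_{u+s})\,ds,\\
R_t&=\int_0^\eps K(t+\eps-u-s)\,\sigma(\bar X_{u+s})\,dB_s .
\end{align*}
Write $r:=t-u$. By~\eqref{eq:K} and~\eqref{eq:bdg},
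\[
\|A_t\|_4^2\le C\eps^2(r+\eta)^{2H-2}\le C\eps(r+\eta)^{2H-1},\qquad \|R_t\|_4^2\le C\eps(r+\eta)^{2H-1}.
\]
Set $J^2:=\int_0^1(r+\eta)^{4H-2}dr$. Gronwall's lemma, applied first to~\eqref{eq:d4} and then
to~\eqref{eq:d2}, gives $\|\delta_{u+r}\|_4^2\le g_1(r)$ and $\|\bar\delta_{u+r}\|^2\le g_2(r)$. The functions
$g_1$ and $g_2$ do not depend on $u$, and
\[
\int_0^1g_1^2\,dr\le C\eps^2J^2,\qquad \int_0^1g_2\,dr\le C\eps^2\big(\eta^{2H-1}+\Gamma^2J^2\big).
\]
Now $G^{u,\eps}=\E[\varphi(X'_{1-\eps})\,|\,W]$. Take $Y=\varphi(X_{1-\eps})$ in~\eqref{eq:centre}, and
use~\eqref{eq:taylor} with $r=1-\eps-u$. We obtain $\TT(G)\le C(\eta^{2H-1}+\Gamma^2J^2)$.

\emph{Conclusion.} Since $J\ge c$, Theorem~\ref{th:main}(i) and~\eqref{eq:reg} bound the error for the
original equation by
\[
C\big(\kappa^\beta+\eta^H+M^{-1}\eta^{H-1/2}+M^{-1}\kappa^{\beta-2}J\big).
\]
Choose $\eta:=M^{-2}$ and $\kappa^2:=J/M$. The bound becomes $C(M^{-2H}+(J/M)^{\beta/2})$. It remains to
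note that $J\le CM^{1-4H}$ if $H<1/4$, that $J\le C\sqrt{\log M}$ if $H=1/4$, and that $J\le C$ if $H>1/4$.
\end{proof}

The lower bound compares the approximation error with a prediction error.

\begin{proof}[Proof of Theorem~\ref{th:volterra}(ii)]
The upper bounds follow from (i). Define the seminorm $\pi_\delta(F):=\|F-\E[F\,|\,\F_{1-\delta}]\|$.

Let $G\in\V_L$. By Lemma~\ref{lem:kernel}, $t\mapsto\|\E[G\,|\,\F_t]\|^2$ is a polynomial of degree at most
$2L$. On $[0,1]$ it takes values in $[0,\|G\|^2]$. Markov's inequality for polynomials~\cite{DL} bounds its
derivative by $4L^2\|G\|^2$. Hence
\begin{equation}\label{eq:markov}
\pi_\delta(G)\le2L\sqrt\delta\,\|G\|,\qquad G\in\V_L .
\end{equation}
Let $M$ be a power of $2$. Apply~\eqref{eq:markov} to $\Pi_1X_1$ and to the blocks
$\Pi_{2^{j+1}}X_1-\Pi_{2^j}X_1$, whose norms are $O(2^{-2Hj})$ by (i). Since $2H<1$,
\[
\pi_\delta(X_1)\le C\sqrt\delta\,M^{1-2H}+E_M(X_1).
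\]

On the other hand, split the integral in~\eqref{eq:volterra} at $1-\delta$. The first part is
$\F_{1-\delta}$-measurable. In the second, the drift is $O(\delta^{H+1/2})$ in $L^2$. The stochastic integral
has zero conditional mean and, by the $L^2$-continuity of $X$, variance
$(1+o(1))\|\sigma(X_1)\|^2\delta^{2H}/(2H)$. Thus $\pi_\delta(X_1)\ge c\delta^H$ for small $\delta$.

Taking $\delta=aM^{-2}$ gives $E_M(X_1)\ge(ca^H-Ca^{1/2})M^{-2H}$. The bracket is positive for small $a$,
because $H<1/2$. Monotonicity extends the bound to all $M$.

Finally, $\|\sigma(X_t)\|>0$ for $t$ near $1$. After rescaling, the bound just proved applies to the
approximation of $X_t$ by $\W_t$ at each such time. The quantity $\overline E_M(X)^2$ dominates the integral
of these squared errors. Fatou's lemma gives $\liminf_MM^{4H}\,\overline E_M(X)^2>0$.
\end{proof}

\subsection{Smooth diffusions}

We need a Jackson inequality of higher order on the simplex. The argument is that of~\cite{BS}. We include it
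because the constant must not depend on $n$.

\begin{lemma}[Higher-order estimate]\label{lem:simplex}
Let $f$ be smooth on $\R_+^{n+1}$ and let $m\ge r\ge1$. The squared distance in $L^2(\Sigma_1^n)$ from $f$ to
the polynomials of degree at most $m$ does not exceed
\[
(m-r+2)^{-2r}\sum_{j_1,\dots,j_r}\int_{\Sigma^n_1}s_{j_1}\cdots s_{j_r}\,
(\partial_{j_1}\cdots\partial_{j_r}f)^2\,ds .
\]
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Suppose that a smooth function $g$ is orthogonal, for the weight $s^\gamma$, to the
polynomials of degree at most $m$. The spectrum of $\A_\gamma$ and Bessel's inequality give
\[
\int g^2s^\gamma ds\le(m+1)^{-2}\sum_{j<k}\int(\partial_{jk}g)^2s_js_ks^\gamma ds .
\]
Moreover, $\partial_{jk}g$ is orthogonal, for the weight $s_js_ks^\gamma$, to every polynomial $p$ of degree
at most $m-1$. Indeed, integration by parts produces no boundary term, and
$s^{-\gamma}\partial_{jk}(p\,s_js_ks^\gamma)$ is a polynomial of degree at most $m$.

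We iterate this $r$ times, starting from $\gamma=0$ and from the difference $g$ between $f$ and its
projection. In each final term, $\partial_{j_1k_1}\cdots\partial_{j_rk_r}g$ differs from
$\partial_{j_1k_1}\cdots\partial_{j_rk_r}f$ by a polynomial of degree at most $m-r$, to which it is
orthogonal. Replacing $g$ by $f$ therefore only increases that term. To conclude, apply
$\sum_{j<k}s_js_k(y_j-y_k)^2\le\sum_js_jy_j^2$, valid on $\Sigma_1^n$, to each of the $r$ pairs of indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
As before, Proposition~\ref{prop:proc} reduces the claim to $F:=\varphi(X_1)$. Let $r\ge1$ be an integer. Let
$\mathcal G$ be the generator of $X$, let $Q_t$ be its semigroup, and put $V_i:=\sigma_i\cdot\nabla$. These
operators preserve the smooth functions whose derivatives grow polynomially. For such a function $\psi$,
It\^o's formula gives
\[
\psi(X_t)=Q_t\psi(x)+\sum_i\int_0^tV_iQ_{t-s}\psi(X_s)\,dW_s^i .
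\]
Iterating yields the formula of Veretennikov and Krylov~\cite{VK} for the kernels of $F$:
\begin{equation}\label{eq:vk}
f_{\bi}(s)=Q_{s_0}V_{i_1}Q_{s_1}\cdots V_{i_n}Q_{s_n}\varphi(x).
\end{equation}
They are smooth on $\R_+^{n+1}$, and $\partial_j$ inserts a factor $\mathcal G$ next to $Q_{s_j}$.

Let $X_{s,t}$ be the stochastic flow and put $U_{s,t}\psi:=\psi\circ X_{s,t}$. For $u_1<\dots<u_r$, define
\[
\Phi_u:=U_{0,u_1}\,\mathcal G\,U_{u_1,u_2}\,\mathcal G\cdots\mathcal G\,U_{u_r,1}\,\varphi(x).
\]
The flow and its derivatives have moments of all orders, uniformly in time and with polynomial growth in the
starting point~\cite{Ku}. The chain rule and the independence of the successive flows therefore give
$\sup_u\|\Phi_u\|<\infty$.

By the same bounds, taking the expectation against an iterated integral supported in $[u_l,1]$ commutes with
$\mathcal G$ and with the earlier flows. We may thus apply~\eqref{eq:vk} on each interval, starting from the
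last. This shows that the kernels of $\Phi_u$ are given by~\eqref{eq:vk} with $\mathcal G$ inserted at the
times $u_1,\dots,u_r$. They are therefore $\partial_{j_1}\cdots\partial_{j_r}f_{\bi}$, where $j_l$ is the
index of the gap containing $u_l$. Integrating in $u$,
\[
\sum_{\bi}\sum_{j_1,\dots,j_r}\int_{\Sigma^n_1}s_{j_1}\cdots s_{j_r}
(\partial_{j_1}\cdots\partial_{j_r}f_{\bi})^2ds=r!\int_{u_1<\dots<u_r}\|\Phi_u\|^2\,du<\infty .
\]
By Lemma~\ref{lem:simplex} with $m=\lfloor M/2\rfloor$, the chaoses of order $n\le M/2$ contribute
$O(M^{-2r})$ to $E_M(F)^2$.

For the others, $F$ belongs to the Malliavin--Sobolev space $\mathbb D^{2r,2}$~\cite[Theorem~2.2.2]{Nu}. This
means that $\sum_{n,m}n^{2r}\|F_{n,m}\|^2<\infty$, so the chaoses of order $n>M/2$ also contribute
$O(M^{-2r})$.
\end{proof}

\end{document}
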